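\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par}

\begin{document}

\title{The Competitive Ratio of SRPT for Total Completion Time on Parallel Machines Lies Between $10/9$ and $7/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online minimization of total completion time on identical parallel machines, where jobs arrive over time and may be preempted. The standard policy for this problem is shortest remaining processing time (SRPT). Since 2010, its competitive ratio has been known to lie between $21/19$ and $5/4$. We show that neither value is the true ratio. First, we prove that SRPT is $7/6$-competitive on any number of machines. To our knowledge, this is the best explicit guarantee for any online policy in this model. Second, we construct instances on which SRPT exceeds the ratio $21/19$ with four machines, and exceeds $10/9$ with sixteen machines. The exact ratio remains open.
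\end{abstract}

\section{Introduction}

We consider a system of $m$ identical machines serving jobs that arrive over time. The scheduler learns of a job, and of its size, only when the job is released. It may interrupt a job and resume it later on any machine. The goal is to minimize the sum of the completion times; this is the online version of $P|r_j,\mathrm{pmtn}|\sum C_j$. The SRPT policy always serves the $m$ available jobs with the least remaining work, or all available jobs if there are fewer. Its {\it competitive ratio}, $\rho$, is the supremum, over all $m$ and all instances, of its cost divided by the optimal offline cost.

On one machine, SRPT is optimal \cite{schrage}. On several machines, it may finish the short jobs too soon, and then have too few jobs left to occupy the machines. Specifically, take two machines, jobs of sizes $1,1,2$ at time $0$, and four unit jobs at time $2$. An offline schedule clears the first three jobs by time $2$ and pays $19$ in total. SRPT leaves one machine idle during $[1,2]$. The work it has left delays the later jobs, and it pays $21$ \cite{cns}.

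Bounds on $\rho$ have been improved in several steps. Reference \cite{psw} proves that $\rho\le2$. Reference \cite{cns} lowers this to $1.86$ by a probabilistic argument, and gives the example above, which improves the lower bound $12/11$ of \cite{lss}. Reference \cite{fs} optimizes that argument and obtains $1.792$. Reference \cite{sitters} proves $\rho\le5/4$, which is the best upper bound we know of. References \cite{vestjens,gmmw} treat general online policies: \cite{vestjens} shows that no deterministic policy has a ratio below $22/21$, while \cite{gmmw} develops schemes that compute nearly optimal online policies, without giving the value of their ratio. For total flow time, SRPT has a logarithmic ratio \cite{lr}.

In this paper, we improve both bounds, and prove that
\[
10/9<\rho\le 7/6 .
\]
This settles whether either of the earlier bounds is tight, and shortens the interval containing $\rho$ from about $0.145$ to less than $0.056$. We do not determine $\rho$ exactly.

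Our upper bound starts from the volume bound of \cite{sitters}: at time $t$, SRPT trails any other schedule by at most $mt/4$ units of work. That bound is tight, so an improvement must use the way in which this lag is created and passed on. We compare the cumulative completion curves of the two schedules. The lag can grow only while the SRPT curve is the higher one, whereas SRPT incurs extra cost only while its curve is the lower one. In addition, the lag cannot be passed on in full to jobs whose completions are closely spaced. We combine these facts in an inequality which is carried from each crossing of the curves to the next. Our lower bound adds to the example of \cite{cns} a stage that passes on the lag and enlarges it at the same time.

\section{Upper Bound: Arbitrary Job Arrivals}

There are $m\ge2$ machines and $n$ jobs. Job $j$ has release time $r_j\ge0$ and size $p_j>0$, and runs on at most one machine at a time. A job is {\it alive} if it is released and unfinished. It {\it waits} if it is alive and not running. SRPT breaks ties arbitrarily. We write $x^+=\max\{x,0\}$.

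We fix an arbitrary feasible {\it reference schedule}. We may assume that it has finitely many preemptions, by applying the wrap-around rule of \cite{mcn} between consecutive release or completion times. We number the jobs so that their reference completion times are $O_1\le\dots\le O_n$. Let $S_1\le\dots\le S_n$ be the sorted completion times under SRPT; thus, $S_i$ need not belong to job $i$. We put $\delta_i=S_i-O_i$. Let $N(t)$ and $N^*(t)$ count the jobs completed by time $t$ under SRPT and under the reference schedule.

We also run SRPT on the jobs $1,\dots,k$ alone, and call this schedule $\mathrm{SRPT}_k$. At time $t$, it has completed $N_k(t)$ jobs, and it has $\alpha_k(t)$ alive jobs with total remaining work $W_k(t)$. Let $\alpha_k^*(t)$ and $W_k^*(t)$ be the last two quantities for the jobs $1,\dots,k$ in the reference schedule. We define the {\it lag} as
\begin{equation}
L(t)=\max_{1\le k\le n}\ \max_{0\le u\le t}\ \big(W_k(u)-W_k^*(u)\big).
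\end{equation}
This function is continuous and nondecreasing, with $L(0)=0$. The analysis rests on three lemmas.

\begin{Lemma}\label{lem:mono}
Removing jobs does not increase the number of completions, i.e., $N_k(t)\le N(t)$ for all $k$ and $t$.
\end{Lemma}
\begin{Proof}
Let $q_i(t)$ be the $i$th smallest remaining size among the released jobs under SRPT. Finished jobs count with size $0$, and $q_i(t)=\infty$ if fewer than $i$ jobs are released. Define $\tilde q_i(t)$ in the same way for $\mathrm{SRPT}_k$. It suffices to show that $q_i\le\tilde q_i$ for all $i$ at all times.

A release inserts the same number into both sorted lists, or into the first list only. Either operation preserves the inequalities. Between releases, a finite positive entry $q_i$ decreases at unit rate if $i\le m$ or $q_{i-m}=0$, and is constant otherwise. The same holds for $\tilde q_i$. If $q_i=\tilde q_i$ and $\tilde q_i$ is decreasing, then $i\le m$ or $q_{i-m}\le\tilde q_{i-m}=0$, so $q_i$ is decreasing as well. Hence, no inequality can become violated.
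\end{Proof}

The first part of the next lemma is the volume bound of \cite{sitters}. We include a proof for completeness.

\begin{Lemma}\label{lem:lag}
For $0\le s\le t$,
\begin{equation}\label{eq:lag}
L(t)\le \frac{mt}{4},\qquad L(t)-L(s)\le\int_s^t\big(N(u)-N^*(u)\big)^+du .
\end{equation}
\end{Lemma}
\begin{Proof}
Fix $k$, and let $V=W_k-W_k^*$. This function is continuous and piecewise linear, and $V(0)=0$. By Lemma~\ref{lem:mono},
\[
V'\le\min\{m,\alpha_k^*\}-\min\{m,\alpha_k\}\le\big(N_k-\min\{k,N^*\}\big)^+\le(N-N^*)^+ ,
\]
which gives the second inequality.

For the first inequality, define on $[0,t)$ the step functions
\[
y(u)=\max_{u\le v<t}\big(1-\alpha_k(v)/m\big)^+,\qquad \lambda(u)=\frac{1}{\max\{1,4y(u)\}} .
\]
The function $\lambda$ is nondecreasing and right-continuous. For $z\in(0,1)$, write $\{u:\lambda(u)\le z\}=[0,\tau)$.

Consider the jobs that are alive at time $\tau$ under $\mathrm{SRPT}_k$. Each contributes to $V(\tau)$ at most the time it has waited, and the other jobs contribute at most zero. For $u<\tau$, we have $y(u)>0$, and the maximum defining $y(u)$ is attained before $\tau$. Therefore, at most $m(1-y(u))$ of these jobs are released by time $u$. They can wait at $u$ only if $\alpha_k(u)>m$. After $\tau$, we use $V'\le(m-\alpha_k)^+$. This gives
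\[
V(t)\le m\int_0^\tau(1-y)\mathbf 1_{\{\alpha_k>m\}}\,du+m\int_\tau^t y\,\mathbf 1_{\{\alpha_k\le m\}}\,du .
\]
Integrating over $z$, we obtain $V(t)\le m\int_0^t\max\{(1-\lambda)(1-y),\lambda y\}\,du$. We always have $\lambda y\le1/4$. If $\lambda<1$, then $(1-\lambda)(1-y)=\frac54-y-\frac1{4y}\le\frac14$. Thus, $V(t)\le mt/4$ for all $k$ and $t$.
\end{Proof}

\begin{Lemma}\label{lem:window}
Let $0\le a<j\le k\le n$ be integers with $k-j<m$. Then,
\begin{equation}
\sum_{i=j}^{k}\big(S_{i-a}-O_i\big)\le\Big(1-\frac1m\Big)^{a}L(O_j).
\end{equation}
\end{Lemma}
\begin{Proof}
Let $U_a(t)$ be the remaining work under $\mathrm{SRPT}_k$ when the $a$ largest remaining sizes are left out, and let $Z_a=U_a-W_k^*$. Then, $Z_a(0)\le0$, and $Z_a$ vanishes eventually. A release of size $p$ raises $U_a$ by at most $p$, so $Z_a$ has no upward jumps. Between releases, $U_a$ decreases at rate $\min\{m,(\alpha_k-a)^+\}$.

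We first bound the sum by $Z_a(O_j)$. Let $u\ge O_j$, and suppose that $f$ of the jobs $1,\dots,k$ are not yet released at $u$. The number of $i\in\{j,\dots,k\}$ with $O_i>u$ is $\alpha_k^*(u)+f$. By Lemma~\ref{lem:mono}, the number with $S_{i-a}>u$ is at most
\[
\min\{m,(k-N_k(u)-a)^+\}\le\min\{m,(\alpha_k(u)-a)^+\}+f .
\]
The second count minus the first is therefore at most $-Z_a'(u)$. Integrating over $[O_j,\infty)$ gives $\sum_{i=j}^k(S_{i-a}-O_i)\le Z_a(O_j)$.

We have $Z_0\le L(O_j)$ on $[0,O_j]$. Suppose that $Z_a\le B$ on this interval, where $B\ge0$. The function $Z_{a+1}$ can increase only at times when $U_{a+1}$ contains at most $m-1$ jobs. At such a time, let $q$ be the $(a+1)$th largest remaining size, or $0$ if there is none. Then,
\[
Z_{a+1}\le(m-1)q,\qquad Z_{a+1}=Z_a-q\le B-q ,
\]
and hence $Z_{a+1}\le(1-1/m)B$. Since $Z_{a+1}$ does not increase at other times, this bound holds on the whole interval. Induction on $a$ completes the proof.
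\end{Proof}

These lemmas can be read in terms of the curves $N$ and $N^*$. The extra cost of SRPT is the signed area between them. With $a=0$, Lemma~\ref{lem:window} bounds the area in a horizontal strip of height $m$ by the lag. If we first set aside a band of height $a$ along the reference curve, the bound shrinks geometrically in $a$. The area of this band is proportional to elapsed time, and we charge it to the jobs that the reference schedule has yet to finish. Finally, by Lemma~\ref{lem:lag}, a rapid growth of the lag requires many indices with $\delta_i<0$. These indices add to the reference cost but not to the extra cost.

To make this accounting precise, let $n>m$. We call an index $i$ {\it late} if $\delta_i>0$, and {\it early} otherwise. We divide $1,\dots,n-m$ into maximal {\it runs} of consecutive indices of the same type. We set $t_0=0$. For a run ending at $k<n-m$, we set $t_k=S_k$ if the run is late, and $t_k=O_{k+1}$ if it is early. We define
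\begin{align}
X_k&=\sum_{i=1}^k\Big(\delta_i^+-\frac{O_i}{6}\Big),\\
w(b)&=\min\Big\{4b-0.145,\ \ \tfrac{14}{3}b-0.465,\ \ \tfrac{13}{2}b-1.06\Big\},\qquad b\ge b_*=\tfrac3{13}.\label{eq:w}
\end{align}
In the next theorem, $b$ is a budget per machine and unit of time, supplied by the jobs after $k$. The value $w(b)$ is the multiple of the lag that this budget can pay for.

\begin{Theorem}\label{thm:inv}
Let $k=0$, or let $k<n-m$ be the last index of a run. Then,
\begin{equation}\label{eq:inv}
X_k+w(b)L(t_k)\le b\,m\,t_k\qquad\text{for all } b\ge b_* .
\end{equation}
\end{Theorem}
We prove this in Appendix~\ref{app:inv}.

It remains to treat the last run and the last $m$ indices. If the lag is small, these $m$ indices can be removed by induction. Otherwise, their reference cost is at most six times the lag, and (\ref{eq:inv}) closes the argument. Appendix~\ref{app:main} carries this out and yields our main result.

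\begin{Theorem}\label{thm:main}
For every number of machines, every instance and every reference schedule, $\sum_iS_i\le\frac76\sum_iO_i$. Thus, $\rho\le7/6$.
\end{Theorem}

\section{Lower Bound: Lag Created in Two Stages}

In this section, $m$ is even, and $h$ is an integer with $m/4\le h<m/2$. We put $z=h/m$ and $q=1/(2z)$, so that $1<q\le2$. The jobs arrive in three groups:
\begin{itemize}
\item at time $0$, there are $m$ jobs of size $1$ and $m/2$ jobs of size $2$;
\item at time $2$, there are $m/2$ jobs of size $1$ and $m-h$ jobs of size $q$;
\item at time $2+q$, there are $2m$ jobs of size $1$.
\end{itemize}
The first and third groups are copies of those in \cite{cns}.

\begin{Lemma}\label{lem:srpt}
The cost of SRPT on this instance is $m\big(\frac{31}{2}+3q-5z\big)$.
\end{Lemma}
\begin{Proof}
SRPT completes $m$ jobs at time $1$, and then starts the jobs of size $2$. These finish at time $3$, together with the unit jobs of the second group. The jobs of size $q$ start at time $3$. At time $2+q$, there are therefore $3m-h$ alive jobs, each with remaining size $1$. The cost is $m\big(1+3+(3+q)+(4+q)\big)+(m-h)(5+q)$, and $hq=m/2$ gives the claim.
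\end{Proof}

\begin{Lemma}\label{lem:opt}
The instance has a feasible schedule of cost $m(13+3q-3z)$.
\end{Lemma}
\begin{Proof}
During $[0,2]$, half of the machines run the jobs of size $2$, and the others run two unit jobs each. This costs $5m/2$.

During $[2,2+q]$, the jobs of size $q$ occupy $m-h$ machines. On the other $h$ machines, $m/2-h$ unit jobs run throughout $[2,3]$. The remaining $h$ unit jobs share $2h-m/2$ machines during $[2,3]$, and receive $2-q$ units each by the wrap-around rule. They then run on one machine each until time $2+q$. The second group thus costs $3(m/2-h)+m(2+q)$.

The third group costs $m(3+q)+m(4+q)$. Adding the three costs gives the claim.
\end{Proof}

Dividing the two costs, and then taking $m=16$ and $h=5$, we obtain the lower bound.

\begin{Theorem}\label{thm:lb}
For $m$ and $z$ as above, the competitive ratio of SRPT on $m$ machines is at least
\begin{equation}\label{eq:lb}
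\frac{3+31z-10z^2}{3+26z-6z^2}.
\end{equation}
In particular, $\rho\ge1499/1349>10/9$.
\end{Theorem}

\section{Numerical Examples}

With $m=4$ and $h=1$, the ratio in (\ref{eq:lb}) is $81/73\approx1.1096$, which already exceeds $21/19\approx1.1053$.

Next, we take $m=6$ and $h=2$. The sorted completion times under SRPT and under the schedule of Lemma~\ref{lem:opt} are as follows.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$i$&1--3&4--6&7--9&10&11--12&13--16&17--18&19--22&23--24&25--28\\\hline
$S_i$&1&1&3&3&3&4.5&4.5&5.5&5.5&6.5\\
$O_i$&1&2&2&3&3.5&3.5&4.5&4.5&5.5&5.5
\end{tabular}
\end{center}
The costs are $110$ and $99$. SRPT is ahead by three jobs during $[1,2)$, and the lag reaches $L(2)=3$. It is ahead by two jobs during $[3,3.5)$, and the lag rises to $4$. Thus, both bounds in Lemma~\ref{lem:lag} are attained. Each block of late indices then costs exactly the current lag, so Lemma~\ref{lem:window} with $a=0$ is attained as well.

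\section{Conclusions}

We studied SRPT for total completion time on identical parallel machines. We first related the area between the completion curves to the lag in unfinished work, and used this relation to prove a competitive ratio of $7/6$. We then showed that creating the lag in two stages forces a ratio above $10/9$. Determining the exact ratio, and deciding whether $21/19$ is tight for two machines, remain open.

\appendix

\subsection{The Proof of Theorem~\ref{thm:inv}}\label{app:inv}

Let $a(b)=\frac67\min\{b,\frac12\}$. We first show that, for $b\ge b_*$ and $x>0$,
\begin{equation}\label{eq:wprop}
w(b+x/6)\ge w(b)+(1-b/x)^+,\qquad w(b+1/6)\ge w(b)+e^{-a(b)} .
\end{equation}
Let $w_s$ be the line of slope $s$ in (\ref{eq:w}). Since $w$ is increasing and $sx/6+b/x\ge2\sqrt{sb/6}$, it suffices to check, for each of the three slopes, that
\begin{equation}\label{eq:check}
w_s(b)-w(b)\ge\max\Big\{1-2\sqrt{sb/6},\ e^{-a(b)}-s/6\Big\}.
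\end{equation}
The breakpoints of $w$ are $357/1100$ and $12/25$. For $b\ge12/25$, the right side is negative, since $e^{-72/175}<0.663$. On $[b_*,12/25]$, the right side is convex, and the left side is linear between breakpoints. Hence, only two more points need to be checked. Each entry below gives a lower bound on the left side of (\ref{eq:check}) and an upper bound on its right side.
\begin{center}
\begin{tabular}{c|ccc}
$b$&$s=4$&$s=14/3$&$s=13/2$\\\hline
$3/13$&$0.338\ge0.216$&$0.171\ge0.153$&$0\ge0$\\
$357/1100$&$0.103\ge0.091$&$0\ge0$&$0\ge0$
\end{tabular}
\end{center}
This proves (\ref{eq:wprop}).

We now prove (\ref{eq:inv}) by induction over the runs. For $k=0$, both sides vanish. Assume that (\ref{eq:inv}) holds at $j$, let $j+1,\dots,k$ be the next run, and fix $b\ge b_*$. There are two cases.

{\it Case 1: The run is early.} The definitions give
\begin{equation}\label{eq:early}
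t_j\le t_k,\qquad t_j\le O_{j+1},\qquad N^*(u)\ge j\ \text{ and }\ N(u)\le k\quad\text{for }u\in[t_j,t_k).
\end{equation}
We use no other property of $t_k$ in this case. Let $\ell=(k-j)/m$, $\Delta=L(t_k)-L(t_j)$, and $Q=\int_{t_j}^{t_k}(k-N^*)^+du$. By Lemma~\ref{lem:lag}, $0\le\Delta\le Q\le m\ell(t_k-t_j)$. Also, $\sum_{i=j+1}^kO_i\ge m\ell t_j+Q$. Therefore,
\begin{equation}\label{eq:Xearly}
X_k\le X_j-m\ell t_j/6-\Delta/6 .
\end{equation}

We claim that there is a $\beta\in(0,b]$ for which $\omega=w(b)-4(b-\beta)$ and $b'=\beta+\ell/6$ satisfy
\begin{equation}\label{eq:beta}
(\omega-1/6)\ell\le\beta,\qquad b'\ge b_*,\qquad \omega\le w(b').
\end{equation}
If the first condition holds with $\beta=b$, this choice satisfies all three. Otherwise, note that $\omega\le4\beta-0.145$, so the first condition is strict at $\beta=0$. We can then choose $\beta\in(0,b)$ to make it an equality. This implies $0.31/\beta+1/\ell\le4$. Hence, $\ell>1/4$, and the Cauchy--Schwarz inequality gives
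\[
b'\ge\tfrac14\big(\sqrt{0.31}+\sqrt{1/6}\big)^2>0.232>b_*,\qquad
\tfrac52\beta+\tfrac{13}{12}\ell\ge\tfrac14\big(\sqrt{0.775}+\sqrt{13/12}\big)^2>0.92 .
\]
At $b'$, the three lines in (\ref{eq:w}) exceed $4\beta-0.145$ by
\[
\tfrac23\ell,\qquad \tfrac23(b'+\ell)-0.32,\qquad \tfrac52\beta+\tfrac{13}{12}\ell-0.915,
\]
respectively. All three numbers are positive, which proves (\ref{eq:beta}).

Using $4L(t_k)\le mt_k$, then (\ref{eq:Xearly}), and then (\ref{eq:beta}) with the induction hypothesis at $b'$, we obtain
\begin{align*}
X_k+w(b)L(t_k)&\le X_k+\omega L(t_k)+(b-\beta)mt_k\\
&\le X_j+\omega L(t_j)-m\ell t_j/6+(\omega-1/6)\Delta+(b-\beta)mt_k\\
&\le\beta mt_j+\beta m(t_k-t_j)+(b-\beta)mt_k=bmt_k .
\end{align*}

{\it Case 2: The run is late.} Now $t_j\le O_i<S_i\le t_k$ for every $i$ in the run. For $u\in[t_j,t_k)$, we have $N^*(u)\ge j$ and $N(u)<k$. If $N(u)>N^*(u)$, the index $N(u)$ would be an early index inside the run, which is impossible. By Lemma~\ref{lem:lag}, the lag therefore has a constant value $L$ on $[t_j,t_k]$. Since $k<n-m$, the index $k+1$ is early. Thus, $O_{k+1}\ge t_k$, and $N^*(u)\le k$ for $u<t_k$.

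We split the run, from right to left, into blocks $I_0,I_1,\dots,I_K$ of consecutive indices. The last block $I_0$ has $xm$ indices, where $0<x\le1$, and every other block has $m$ indices. Let $k_s$ be the largest index in $I_s$, let $k_{K+1}=j$, and put
\[
b_s=b+\frac{k-k_s}{6m},\qquad \theta=(1-b/x)^+,\qquad P=\sum_{i\in I_0}\delta_i .
\]
We also put $a_s=a(b_s)$ for $1\le s\le K$, and $a_{K+1}=0$. By Lemma~\ref{lem:window}, $P\le L$.

For $i\in I_0$, we use
\begin{equation}\label{eq:split0}
\delta_i\le\theta\delta_i+(1-\theta)(t_k-O_i).
\end{equation}
For $1\le s\le K$, let $A_s$ be a random integer in $\{\lfloor ma_s\rfloor,\lceil ma_s\rceil\}$ with mean $ma_s$. Then, $A_s\le m$ and $\mathbb E(1-1/m)^{A_s}\le e^{-a_s}$. For $i\in I_s$, we have $i+A_s\le n$, and we use
\begin{equation}\label{eq:split1}
\delta_i=\big(S_i-\min\{O_{i+A_s},t_k\}\big)+\big(\min\{O_{i+A_s},t_k\}-O_i\big).
\end{equation}
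The first term is nonpositive when $O_{i+A_s}\ge t_k$. The other indices form an initial segment of $I_s$. By Lemma~\ref{lem:window}, the first terms therefore sum over $I_s$ to at most $(1-1/m)^{A_s}L$. We write the second terms of (\ref{eq:split0}) and (\ref{eq:split1}) as integrals over time, and take expectations. This gives
\begin{equation}\label{eq:sum}
\sum_{i=j+1}^k\delta_i\le\theta P+L\sum_{s=1}^Ke^{-a_s}+m\int_{t_j}^{t_k}c\big(N^*(u)\big)du,
\end{equation}
where
\[
m\,c(\nu)=(1-\theta)\,\big|\{i\in I_0:i\le\nu\}\big|+\sum_{s=1}^K\mathbb E\,\big|\{i\in I_s:i\le\nu<i+A_s\}\big| .
\]

We claim that
\begin{equation}\label{eq:charge}
c(\nu)\le b+\frac{k-\nu}{6m}\qquad\text{for } j\le\nu\le k .
\end{equation}
We have $c(j)=0$. For $\nu\in I_s$, put $d=(\nu-k_{s+1})/m$. The right side of (\ref{eq:charge}) equals $b_{s+1}-d/6$, which is at least $b_s$. The block $I_s$ contributes at most $\min\{d,b_s\}$ to $c(\nu)$, also when $s=0$. The block $I_{s+1}$, if it exists, contributes at most $(a_{s+1}-d)^+$; here we use that $md$ is an integer and that $A_{s+1}$ is supported on two adjacent integers. No other block contributes. If $d\ge a_{s+1}$, then $c(\nu)\le b_s$. If $d<a_{s+1}$, then
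\[
c(\nu)\le a_{s+1}\le b_{s+1}-a_{s+1}/6\le b_{s+1}-d/6 .
\]
This proves (\ref{eq:charge}).

Since $\sum_{i=j+1}^kO_i=(k-j)t_j+\int_{t_j}^{t_k}(k-N^*)^+du$, (\ref{eq:sum}) and (\ref{eq:charge}) imply
\[
X_k\le X_j-\frac{(k-j)t_j}{6}+bm(t_k-t_j)+\theta P+L\sum_{s=1}^Ke^{-a_s}.
\]
The induction hypothesis at $b_{K+1}$ gives $X_j\le bmt_j+(k-j)t_j/6-w(b_{K+1})L$. By (\ref{eq:wprop}), $w(b_{K+1})\ge w(b+x/6)+\sum_{s=1}^Ke^{-a_s}$. Hence,
\begin{equation}\label{eq:late}
X_k\le bmt_k+\theta P-w(b+x/6)L .
\end{equation}
Finally, $P\le L$ and $w(b+x/6)\ge w(b)+\theta$, so (\ref{eq:inv}) holds at $k$.

\subsection{The Proof of Theorem~\ref{thm:main}}\label{app:main}

For $m=1$, SRPT is optimal \cite{schrage}. For $m\ge2$, we use induction on $n$. If $n\le m$, no job waits, and SRPT is optimal. Let $n>m$, and put
\[
k=n-m,\qquad \sigma=S_k,\qquad C=\sum_{i>k}O_i,\qquad T=\sum_{i>k}(\sigma-O_i)^+,\qquad L=L(\sigma).
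\]

From time $\sigma$ on, SRPT has at most $m$ unfinished jobs, so none of them waits. Suppose that some job $i$ has $r_i\ge\sigma$. It then finishes at $r_i+p_i\le O_i$, and deleting it changes no other completion time under SRPT. The induction hypothesis settles this case. We may thus assume that all jobs are released before $\sigma$.

We next show that $\sum_{i>k}\delta_i\le L$. If $O_{k+1}\le\sigma$, this follows from Lemma~\ref{lem:window}. Otherwise, it follows from
\[
\sum_{i>k}(S_i-\sigma)=W_n(\sigma),\qquad
\sum_{i>k}(O_i-\sigma)=\int_\sigma^\infty\min\{m,n-N^*\}\,du\ge W_n^*(\sigma).
\]
Lemma~\ref{lem:mono} and the induction hypothesis for the jobs $1,\dots,k$ give $\sum_{i\le k}S_i\le\frac76\sum_{i\le k}O_i$. The theorem therefore holds if $L\le C/6$. From now on, we assume that
\begin{equation}\label{eq:biglag}
L>C/6 .
\end{equation}

We claim that
\begin{equation}\label{eq:top}
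X_k\le b_*(m\sigma-T)-\tfrac5{13}L .
\end{equation}
Let $j+1,\dots,k$ be the last run. Theorem~\ref{thm:inv} holds at $j$, and we repeat its induction step with $t_k=\sigma$ and $b=b_*$. We will use the values $w(b_*)=0.44>\frac5{13}$ and $w(b_*+\frac16)>1.389>\frac{18}{13}$.

If the last run is early, then $T=0$ and (\ref{eq:early}) holds. Thus, Case 1 gives (\ref{eq:top}).

If the last run is late, Case 2 applies with one change: $N^*(u)$ may exceed $k$ before time $\sigma$. Let $\mu=(1-\theta)x=\min\{b,x\}$. For $\nu=k+md$ with $0<d\le1$, only $I_0$ and $I_1$ contribute to $c(\nu)$, and
\[
c(\nu)\le\mu+(a_1-x-d)^+\le b-(b-\mu)d .
\]
To see the second inequality, note that $a_1\le(6b+x)/7\le\max\{b,x\}$, so that $a_1-x\le b-\mu\le1$. Since $\int_{t_j}^{\sigma}(N^*-k)^+du=T$, the right side of (\ref{eq:late}) acquires the term $-(b-\mu)T$. That is,
\begin{equation}\label{eq:late2}
X_k\le b_*(m\sigma-T)+\theta P+\mu T-w(b_*+x/6)L .
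\end{equation}

The $m$ terms of $T$ are nonincreasing in $i$, and each positive term is at most the corresponding $\delta_i$. Lemma~\ref{lem:window}, applied to the indices of the positive terms, gives $T\le L$. The first $(1-x)m$ terms sum to at least $(1-x)T$. Appending the indices of the positive ones among them to $I_0$ gives at most $m$ consecutive indices. Hence, the same lemma gives $P+(1-x)T\le L$. It follows that
\[
\theta P+\mu T=\theta\big(P+(1-x)T\big)+(x-\theta)T\le\max\{\theta,x\}L .
\]
By (\ref{eq:wprop}), $w(b_*+x/6)\ge\frac5{13}+\theta$. By the concavity of $w$ and its two values above, $w(b_*+x/6)\ge\frac5{13}+x$. Substituting into (\ref{eq:late2}) proves (\ref{eq:top}).

Since $m\sigma-T=\sum_{i>k}\min\{O_i,\sigma\}\le C$, (\ref{eq:biglag}) and (\ref{eq:top}) give
\begin{equation}\label{eq:final}
X_k\le\tfrac3{13}C-\tfrac5{78}C=\tfrac16C .
\end{equation}

Finally, the cost of any schedule equals $\sum_i(r_i+p_i)$ plus its total waiting time. Suppose that $R$ jobs are released by time $u$. Then, $(R-m-N(u))^+$ jobs wait under SRPT, and at least $(R-m-N^*(u))^+$ jobs wait in the reference schedule. Since $R-m\le k$, the difference is at most the number of $i\le k$ with $O_i\le u<S_i$. Integrating over $u$ and using (\ref{eq:final}), we conclude that
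\[
\sum_{i=1}^n\delta_i\le\sum_{i=1}^k\delta_i^+=X_k+\frac16\sum_{i=1}^kO_i\le\frac16\sum_{i=1}^nO_i ,
\]
which proves the theorem.

\end{document}
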